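\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[parfill]{parskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\newcommand{\PP}{\mathbf P}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Unconditional uniqueness for YM below energy norm]{Unconditional uniqueness for the Yang-Mills equations below the energy norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a distributional solution of the Yang-Mills equations on $\R^{1+3}$, with potential in $C([0,T];H^s)$ and electric field in $C([0,T];H^{s-1})$, is determined up to a gauge transformation by its initial data whenever $s>\frac{11}{16}$. No smallness, gauge condition or space-time bound is assumed. It follows that the Cauchy problem in the temporal gauge is unconditionally well-posed, locally for $s>\frac34$ and globally for $s>\frac56$. Our exponent lies below $\frac34$, where the bilinear estimates of the local theory break down. The proof iterates on the length of the time intervals on which each frequency of the solution behaves like a free wave, and it uses a cancellation between the electric and the magnetic potential.
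\end{abstract}

\maketitle

\section{Introduction}

We show in this paper that solutions of the Yang-Mills equations are determined by their data at regularities well below that of finite energy, assuming only that they are continuous in time with values in the data space.

Let $G$ be a closed subgroup of the unitary group $U(n)$, with Lie algebra $\mathfrak g$. A potential $A_\alpha\colon\R^{1+3}\to\mathfrak g$ has curvature $F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha+[A_\alpha,A_\beta]$, and the Yang-Mills equations (YM) are
\begin{equation}\label{YM}
\partial^\alpha F_{\alpha\beta}+[A^\alpha,F_{\alpha\beta}]=0 .
\end{equation}
The metric has signature $(-,+,+,+)$, Greek indices range from $0$ to $3$, Roman indices range from $1$ to $3$, and repeated indices are summed. If $U$ takes values in $G$, the gauge transformation
$$
(U\cdot A)_\alpha=UA_\alpha U^{-1}-(\partial_\alpha U)U^{-1}
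$$
maps solutions to solutions. One therefore either works modulo these transformations or fixes a gauge, such as the temporal gauge $A_0=0$ or the Lorenz gauge $\partial^\alpha A_\alpha=0$. The conserved energy corresponds to $A(t)\in H^1$, and the scale invariant regularity is $A(t)\in\dot H^{1/2}$.

The Cauchy problem was solved for regular data by Segal \cite{Se} and Eardley and Moncrief \cite{EM}, and for finite energy data by Klainerman and Machedon \cite{KM}; see also Oh \cite{Oh}. In the temporal gauge, Tao \cite{Ta} obtained local well-posedness for small data in $H^s\times H^{s-1}$ with $s>\frac34$. Oh and Tataru \cite{OT} removed the smallness, and Gavrus \cite{Ga} proved that the solutions are global if $s>\frac56$. In the Lorenz gauge, finite energy data were treated by Selberg and Tesfahun \cite{ST}. Tesfahun \cite{Te} reached $(A,F)\in H^{\frac67+}\times H^{-\frac1{14}+}$, and Pecher \cite{P1} lowered these exponents to $\frac34+$ and $-\frac18+$. For the related Maxwell-Klein-Gordon system (MKG), Machedon and Sterbenz \cite{MS} proved local well-posedness for every $s>\frac12$.

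Below the energy norm, these solutions are unique only within an auxiliary space of $X^{s,b}$ type, or as limits of smooth solutions. Uniqueness among all solutions that are continuous in the data space is called \emph{unconditional}. It is a separate question, since wave equations with quadratic derivative nonlinearities can have non-unique weak solutions \cite{QZ}. Tesfahun \cite{Te} proved unconditional uniqueness for YM in the Lorenz gauge at finite energy, by adapting an iteration of Zhou \cite{Z}. For MKG it was proved at finite energy by Masmoudi and Nakanishi \cite{MN}, and for $s>\frac18(25-\sqrt{313})\approx0.91$ in the Coulomb gauge by Pecher \cite{P2}. We know of no published result of this kind for YM with infinite energy.

\subsection{YM as an evolution system}
Write $h=A_0$, $a=(A_1,A_2,A_3)$ and $E_j=F_{0j}$. Then \eqref{YM} becomes
\begin{equation}\label{Sys}
\left\{
\begin{aligned}
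\partial_ta&=E+\nabla h-[h,a],\\
\partial_tE&=\Delta a-\nabla\dv a+\N,\\
\dv E&=-[a_i,E_i],
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{N}
\N_j=\partial_i[a_i,a_j]+[a_i,\partial_ia_j]-[a_i,\partial_ja_i]-[h,E_j]+[a_i,[a_i,a_j]].
\end{equation}
We use the Sobolev product laws on $\R^3$:
\begin{equation}\label{Prod}
\left\{
\begin{aligned}
H^{s_1}\cdot H^{s_2}&\subset H^{s_1+s_2-\frac32}&&\text{if } s_1,s_2<\tfrac32,\ s_1+s_2>0,\\
H^{s_1}\cdot H^{s_2}&\subset H^{s_2}&&\text{if } s_1>\tfrac32,\ \abs{s_2}\le s_1 .
\end{aligned}\right.
\end{equation}
Let $\frac12<s<1$. If
\begin{equation}\label{Class}
A\in C([0,T];H^s),\qquad E\in C([0,T];H^{s-1}),
\end{equation}
then all terms of \eqref{Sys} are defined by \eqref{Prod}. We call $A$ an \emph{$H^s$ solution} if \eqref{Class} holds and \eqref{Sys} is satisfied in the sense of distributions. In that case $\partial_ta\in C([0,T];H^{s-1})$ and $\partial_tE\in C([0,T];H^{s-2})$.

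An \emph{$H^{s+1}$ gauge transformation} is a $G$-valued map $U$ with
$$
U-1\in C([0,T];H^{s+1})\cap C^1([0,T];H^s).
$$
It sends $H^s$ solutions to $H^s$ solutions, and $E$ to $UEU^{-1}$. Indeed, \eqref{Prod} covers every product in the usual computation, which therefore extends from smooth fields by approximation.

\subsection{The Cauchy problem and statement of the result}
The data for \eqref{Sys} are $(a,E)(0)\in H^s\times H^{s-1}$, subject to the constraint in the last line of \eqref{Sys}.

\begin{theorem}\label{Main}
Let $\frac{11}{16}<s<1$ and $T>0$. Let $A$ and $A'$ be $H^s$ solutions on $[0,T]$ with $(a,E)(0)=(a',E')(0)$.
\begin{enumerate}[(i)]
\item (Uniqueness modulo gauge.) There is an $H^{s+1}$ gauge transformation $U$ with $U(0)=1$ such that $A'=U\cdot A$ on $[0,T]$.
\item (Uniqueness in the temporal gauge.) If $A_0=A_0'=0$, then $A=A'$.
\end{enumerate}
\end{theorem}

By \cite{Ta,OT} and \cite[Section 1]{Ga}, constrained data in $H^s\times H^{s-1}$ with $s>\frac34$ have a local solution of class \eqref{Class} in the temporal gauge. This solution depends on the data in a locally Lipschitz manner, retains any higher regularity, and is global if $s>\frac56$. Theorem \ref{Main} now gives the following.

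\begin{corollary}
In the temporal gauge, YM is unconditionally locally well-posed in $H^s\times H^{s-1}$ for $s>\frac34$, and unconditionally globally well-posed for $s>\frac56$. Moreover, if $s>\frac{11}{16}$, every $H^s$ solution with data in $H^1\times L^2$ is gauge equivalent to the finite energy solution of \cite{KM}, and so has finite and conserved energy.
\end{corollary}

\begin{remark}
Part (i) applies to the Lorenz gauge solutions of YM constructed in \cite{Te,P1}, but we do not prove that $U=1$ in that gauge. We also do not reach the scaling exponent. Nothing is proved here for $\frac12<s\le\frac{11}{16}$, and we do not claim that $\frac{11}{16}$ is optimal. For $\frac{11}{16}<s\le\frac34$ the theorem concerns uniqueness only.
\end{remark}

We now describe the proof. Like \cite{Z,Te}, we improve the known regularity of an arbitrary solution step by step. What improves, however, is a time scale. After a change of gauge, the part of the solution at frequency $\lambda$ behaves like a free wave on intervals of length $\lambda^{-1}$ for trivial reasons. We show that if this holds at all frequencies on intervals of length $\lambda^{-\kappa}$, then it holds on intervals of length $\lambda^{-(1-\eta)\kappa}$. Frequency dependent time intervals are familiar from existence theory \cite{KTz,IKT}.

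Two interactions require care. In the first, two high frequencies produce a low one through the term $[a_i,\partial_ja_i]$. The high frequencies are controlled only on shorter intervals, and summing over those intervals leads to the exponent $\frac{11}{16}$. In the second, a low frequency potential acts on a high frequency wave. Here bilinear estimates are insufficient when $s<\frac34$. We insert the equations for the potential and use a cancellation between $h$ and $a$, which was discovered for MKG in \cite{MS}.

We fix some notation. The letters $\lambda,\Lambda,\mu,\nu,K$ denote dyadic numbers $\ge1$. The projection $P_\lambda$ is the sharp Fourier cutoff to $\lambda/2<\abs\xi\le\lambda$, or to $\abs\xi\le1$ if $\lambda=1$, and $u_\lambda=P_\lambda u$. The projection onto divergence-free fields is $\PP$, and $D=\nabla/i$. The space-time Fourier transform is $\wt u(\tau,\xi)$, and $L^pL^r$ means $L^p_tL^r_x$. We write $X\lesssim Y$ for $X\le CY$. In exponents such as $\mu^{C\ve}$ the constant $C$ is absolute.

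Section \ref{S2} fixes the gauge and describes the null structure. Section \ref{S3} reduces Theorem \ref{Main} to one nonlinear estimate, which is proved in Sections \ref{S4}--\ref{S6}.

\section{Choice of gauge and null structure in the bilinear terms}\label{S2}

\subsection{The Coulomb gauge at high frequencies}
The Coulomb gauge is usually imposed under a smallness condition \cite{U}. We avoid this by imposing it only above a large frequency $K$, and the temporal gauge below $K$:
\begin{equation}\label{Gauge}
P_{>K}\dv a=0,\qquad P_{\le K}h=0.
\end{equation}

\begin{lemma}\label{LGauge}
Let $\frac12<r<s<1$ and $M\ge1$. Let $A$ be an $H^s$ solution on $[0,T]$ with
$$
\norm{A(t)}_{H^s}+\norm{\partial_ta(t)}_{H^{s-1}}+\norm{E(t)}_{H^{s-1}}\le M.
$$
Let $K$ be large in terms of $M$, and put $T_1=\min(T,K^{r-s-1})$. There is an $H^{r+1}$ gauge transformation $U$ on $[0,T_1]$ such that $U\cdot A$ satisfies \eqref{Gauge}, and
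$$
\norm{U\cdot A}_{L^\infty H^r}+\norm{UEU^{-1}}_{L^\infty H^{r-1}}\lesssim M
$$
uniformly in $K$. The value $U(0)$ depends only on $a(0)$ and $K$.
\end{lemma}

\begin{proof}
For $U=e^\chi$ we have $(U\cdot A)_\alpha=R_\alpha(\chi)-\partial_\alpha\chi$, where
$$
R_\alpha(\chi)=e^{\ad\chi}A_\alpha-\sum_{k\ge1}\frac{(\ad\chi)^k}{(k+1)!}\,\partial_\alpha\chi .
$$
So \eqref{Gauge} holds if $\chi$ is a fixed point of
$$
\Phi(\chi)=\Delta^{-1}P_{>K}\partial_jR_j(\chi)+\int_0^tP_{\le K}R_0(\chi)\,dt'.
$$
Put $\varrho=K^{r-s}$ and $\norm f_{(p)}=\sup_{[0,T_1]}(\norm f_{H^p}+\varrho\norm{\partial_tf}_{H^{p-1}})$. By \eqref{Prod},
$$
\norm{ff'}_{(p)}\lesssim\norm f_{(r+1)}\norm{f'}_{(p)}\qquad\text{for } p=r,\ s,\ r+1.
$$
Since $KT_1\le\varrho$, we also have
\begin{align*}
\norm{\Delta^{-1}P_{>K}\nabla f}_{(r+1)}&\lesssim\min\bigl(\norm f_{(r)},\varrho\norm f_{(s)}\bigr),\\
\Bigl\Vert\int_0^tP_{\le K}f\,dt'\Bigr\Vert_{(r+1)}&\lesssim\varrho\norm f_{L^\infty H^r}.
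\end{align*}
Thus on the unit ball of $\norm\cdot_{(r+1)}$, and in that norm,
$$
\norm{\Phi(\chi)}\lesssim\varrho M+\norm\chi^2,\qquad
\norm{\Phi(\chi)-\Phi(\chi')}\lesssim(\varrho M+\norm\chi+\norm{\chi'})\norm{\chi-\chi'}.
$$
If $\varrho M$ is small, $\Phi$ has a fixed point with $\norm\chi_{(r+1)}\lesssim\varrho M$, and the stated bounds follow. By the same estimates, $\chi(0)$ is the unique small solution in $H^{r+1}$ of $\chi=\Delta^{-1}P_{>K}\partial_jR_j(\chi)$. This equation involves only $a(0)$.
\end{proof}

\subsection{The system in terms of half waves}
Assume \eqref{Gauge}, and define
$$
a_\pm=\tfrac12P_{>K}\bigl(a\pm(i\abs D)^{-1}\PP E\bigr),\quad
a^\flat=P_{\le K}a,\quad g=\angles D^{-1}(E-P_{>K}\PP E).
$$
The fields $a_\pm$ are divergence-free, and
$$
a=a_++a_-+a^\flat,\qquad E=i\abs D(a_+-a_-)+\angles Dg.
$$
We set $z=(h,g,a^\flat)$ and $u=(a_+,a_-,z)$. From \eqref{Sys} we obtain
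\begin{equation}\label{Wave}
(\partial_t\mp i\abs D)a_\pm=N_\pm:=\tfrac12\PP P_{>K}\bigl(-[h,a]\pm(i\abs D)^{-1}\N\bigr).
\end{equation}
Taking the divergence of the first equation in \eqref{Sys} and using the third, we get
\begin{equation}\label{Ell}
h=\Delta^{-1}P_{>K}\bigl([a_i,E_i]+\partial_i[h,a_i]\bigr),\qquad
P_{>K}g=-\angles D^{-1}\nabla\Delta^{-1}P_{>K}[a_i,E_i].
\end{equation}

Suppose that $\norm{u_\nu}_{L^2}\le\nu^{-\frac12-\beta}$ for all $\nu$ at some time, where $0<\beta<\frac12$. Then at that time
\begin{equation}\label{Fixed}
\norm{P_\lambda\N}_{L^2}+\norm{P_\lambda[a_i,E_i]}_{L^2}+\lambda\norm{P_\lambda[h,a]}_{L^2}\lesssim\lambda^{\frac32-2\beta},
\end{equation}
uniformly in $K$. Indeed, by Bernstein's inequality the quadratic terms are bounded by
$$
\sum_{\mu\lesssim\lambda}\mu^{1-\beta}\lambda^{\frac12-\beta}+\sum_{\Lambda\gg\lambda}\lambda^{\frac32}\Lambda^{-2\beta},
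$$
and the cubic term similarly by $\lambda^{\frac32-3\beta}$. The estimate is multilinear, so it also applies to differences.

\subsection{The null structure}
For divergence-free fields $f$ and $f'$, the first three terms of \eqref{N} give the bilinear expression
\begin{equation}\label{Q}
2[f_i,\partial_if'_j]-[f_i,\partial_jf'_i].
\end{equation}
Pair it with a divergence-free field $w_j$. Let $(\tau_k,\xi_k)$, $k=1,2,3$, be the Fourier variables of $f,f',w$, so that the third is the sum of the first two. The two terms contain the scalar products of $\xi_2$ with $\wt f$ and with $\wt w$, respectively. Hence their symbols are bounded by $\abs{\xi_1\wedge\xi_2}/\abs{\xi_1}$ and $\abs{\xi_1\wedge\xi_2}/\abs{\xi_3}$, as in \cite{KM}.

Let $\mu$ and $\Lambda$ be the sizes of the smallest and the largest $\abs{\xi_k}$. For any choice of signs, let $L=\max_k\angles{\tau_k\mp_k\abs{\xi_k}}$. By Heron's formula, $4\abs{\xi_1\wedge\xi_2}^2$ is the product of the four numbers $\bigl\vert\abs{\xi_1}\pm\abs{\xi_2}\pm\abs{\xi_3}\bigr\vert$. The two smallest of these are $O(\mu)$, and the smallest is also $O(L)$. So the symbols of the two terms in \eqref{Q} are bounded by constant multiples of
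\begin{equation}\label{Null}
\frac{\mu}{\abs{\xi_1}}\,\Lambda\min(1,L/\mu)^{\frac12}\quad\text{and}\quad\frac{\mu}{\abs{\xi_3}}\,\Lambda\min(1,L/\mu)^{\frac12}.
\end{equation}

There is a second cancellation. The part of $a_\pm$ with frequency $\xi$ travels with velocity
$$
\omega_\pm(\xi)=\mp\xi/\abs\xi .
$$
Let $\omega$ be a unit vector and consider
\begin{equation}\label{Cur}
-[a_i,\nabla a_i]-\omega[a_i,E_i].
\end{equation}
If the second factor in both brackets comes from $a_\pm$ and has frequency $\xi_2$, the symbol of \eqref{Cur} is
\begin{equation}\label{Null2}
-i\xi_2\mp i\abs{\xi_2}\omega=\pm i\abs{\xi_2}\bigl(\omega_\pm(\xi_2)-\omega\bigr).
\end{equation}
It vanishes for waves of velocity $\omega$.

\section{Reduction of Theorem \ref{Main} to a nonlinear estimate}\label{S3}

\subsection{The spaces and their properties}
Let $\ve>0$ be small, and put $b=\frac12-\ve$ and $q=1/b$. Define
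$$
\norm f_{X^b_\pm}=\norm{\angles{\tau\mp\abs\xi}^b\wt f}_{L^2}\sim\norm{e^{\mp it\abs D}f}_{H^b_tL^2_x},
$$
and define $X^{-b}_\pm$ likewise. The weight $\angles{\tau\mp\abs\xi}$ is called the modulation. By Sobolev embedding in time,
\begin{equation}\label{Emb}
\norm f_{L^pL^2}\lesssim\norm f_{X^b_\pm}\quad(2\le p\le1/\ve),\qquad
\norm f_{X^{-b}_\pm}\lesssim\norm f_{L^{1/(1-\ve)}L^2}.
\end{equation}

Since $b<\frac12$, multiplication by the indicator $1_I$ of a time interval is bounded on $X^b_\pm$, uniformly in $I$. If $I$ is divided into intervals $I_j$, then
\begin{equation}\label{Sum}
\norm{1_If}_{X^b_\pm}^2\lesssim\sum_j\norm{1_{I_j}f}_{X^b_\pm}^2 .
\end{equation}
To see this, note that $L^2$-valued functions $f_j(t)$ with disjoint supports satisfy
$$
\Bigl\Vert\sum_j\bigl(f_j(t)-f_j(t')\bigr)\Bigr\Vert^2\le2\sum_j\norm{f_j(t)-f_j(t')}^2,
$$
and use the difference characterization of $H^b$.

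If $(\partial_t\mp i\abs D)f=f'$ on $I=[t_0,t_1]$ and $\abs I\le1$, the standard linear estimate in $X^{1-b}_\pm$ (see \cite[Section 2.6]{Tb}) gives
\begin{equation}\label{Lin}
\norm f_{L^\infty(I;L^2)}+\norm{1_If}_{X^b_\pm}\lesssim\norm{f(t_0)}_{L^2}+\norm{1_If'}_{X^{-b}_\pm}.
\end{equation}

For a function of spatial frequency $\sim\nu$ we use the normalized norms
$$
\norm f_{X_\pm}=\nu^{\frac12}\norm f_{X^b_\pm},\qquad\norm f_Y=\nu\norm f_{L^2(\R^{1+3})},
$$
and we write $X$ when the sign plays no role. We say that $a_\pm$ is of type $X$ and that $z$ is of type $Y$. For $u=(a_+,a_-,z)$ put
\begin{align*}
m_\nu(u;I)&=\nu^{\frac12}\norm{u_\nu}_{L^\infty(I;L^2)},\\
x_\nu(u;I)&=\sum_\pm\norm{1_IP_\nu a_\pm}_{X_\pm}+\norm{1_Iz_\nu}_Y,
\end{align*}
and, for $0\le\kappa\le1$,
$$
\norm u_{\beta,\kappa,I}=\sup_\nu\nu^\beta\Bigl(m_\nu(u;I)+\frac{x_\nu(u;I)}{\max(1,\abs I\nu^\kappa)^{1/2}}\Bigr).
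$$

\subsection{Reduction to a nonlinear estimate by iteration}

\begin{lemma}\label{Key}
Let $\frac3{16}<\beta<\frac12$, and let $\ve$ be small enough in terms of $\beta$. There is $\eta\in(0,\frac12)$ with the following property. Let $0\le\kappa\le1$, and let $I$ be an interval of length $\delta\le1$. Let $u$ and $u'$ come from two solutions on $I$ that satisfy \eqref{Gauge}, with $\norm u_{\beta,\kappa,I},\norm{u'}_{\beta,\kappa,I}\le R$. Then for every $\lambda>K$ with $\delta\le\lambda^{-\kappa}$,
$$
\lambda^{\frac12}\norm{1_IP_\lambda(N_\pm-N'_\pm)}_{X^{-b}_\pm}+\norm{1_I(z_\lambda-z'_\lambda)}_Y
\le C\delta^\eta\lambda^{-\beta}\norm{u-u'}_{\beta,\kappa,I},
$$
where $C$ depends only on $\beta,\ve,K$ and $R$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Main}, assuming Lemma \ref{Key}]
Fix $\frac3{16}<\beta'<\beta<s-\frac12$. Take $\ve$ and $\eta$ so that Lemma \ref{Key} holds for both $\beta$ and $\beta'$. Let $M$ bound both solutions as in Lemma \ref{LGauge}. Apply that lemma to both, with $r=\frac12+\beta$ and the same $K$, which will be fixed in Step 2. We obtain $u$ and $u'$ on $J=[0,T_1]$, with the same initial values of $(a,E)$, and with $m_\nu(\cdot\,;J)\lesssim M\nu^{-\beta}$ uniformly in $K$.

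\emph{Step 1: regularity.} Consider the statement
\begin{equation}\tag{$H_\kappa$}
x_\nu(u;I)\lesssim\nu^{-\beta}\quad\text{for all $\nu$ and all $I\subset J$ with $\abs I\le\nu^{-\kappa}$},
\end{equation}
where the constant may depend on $\kappa$, $M$ and $K$. For $\nu\le K$ it follows from the bound on $m_\nu$.

The statement $(H_1)$ is true. For $z$ it follows from H\"older's inequality in time. For $a_\pm$ it follows from \eqref{Lin}, because \eqref{Fixed} and \eqref{Emb} give
$$
\nu^{\frac12}\norm{1_IP_\nu N_\pm}_{X^{-b}_\pm}\lesssim\abs I^{1-\ve}\nu^{1-2\beta}\le\nu^{-\beta}.
$$

Assume $(H_\kappa)$. By \eqref{Sum}, $\norm u_{\beta,\kappa,I}$ is bounded uniformly for $I\subset J$. Let $\lambda>K$ and $\abs I\le\lambda^{-(1-\eta)\kappa}$. Divide $I$ into $O(\lambda^{\eta\kappa})$ intervals of length at most $\lambda^{-\kappa}$. On each of them, apply Lemma \ref{Key} to $u$ and the zero solution. Adding the results, we get
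$$
\lambda^{\frac12}\norm{1_IP_\lambda N_\pm}_{X^{-b}_\pm}+\norm{1_Iz_\lambda}_Y\lesssim\lambda^{\eta\kappa}\lambda^{-\eta\kappa}\lambda^{-\beta}.
$$
With \eqref{Lin}, this proves $(H_{(1-\eta)\kappa})$.

After finitely many steps we reach some $\kappa\le2(\beta-\beta')$. Then \eqref{Sum} shows that $\norm u_{\beta',0,I}\le R$ for all $I\subset J$, where $R$ depends only on $M$ and $K$. The same holds for $u'$.

\emph{Step 2: uniqueness for a short time.} Let $I=[0,\delta]\subset J$ and $d=\norm{u-u'}_{\beta',0,I}$, which is finite by Step 1. By Lemma \ref{Key} with $\kappa=0$ and by \eqref{Lin}, the components $a_\pm-a'_\pm$ contribute at most $C\delta^\eta d$ to $d$. So do the $Y$ norms of $z_\nu-z'_\nu$ for $\nu>K$.

For $\nu\le K$ we have $h_\nu=h'_\nu=0$. Integrating the first two equations of \eqref{Sys} in time and using \eqref{Fixed}, we see that these frequencies contribute at most $C\delta d$. Finally, \eqref{Ell} and \eqref{Fixed} give
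$$
\nu^{\beta'}m_\nu(z-z';I)\le C_1MK^{-\beta'}d\qquad(\nu>K),
$$
with $C_1$ independent of $K$. Fix $K$ so large that $C_1MK^{-\beta'}\le\frac12$. Then $d\le(\frac12+C\delta^\eta)d$, so $d=0$ if $\delta\le\delta_0(M)$.

Undoing the two gauge transformations, which agree at $t=0$, we get $A'=U\cdot A$ on $[0,\delta]$. Here $U$ is an $H^{r+1}$ gauge transformation with $U(0)=1$.

\emph{Step 3: continuation.} Suppose that $A'=U\cdot A$ on $[0,t_1]$, with $U$ as above. Then
\begin{equation}\label{Ueq}
\partial_\alpha U=UA_\alpha-A'_\alpha U .
\end{equation}
By \eqref{Prod}, $U$ is therefore an $H^{s+1}$ gauge transformation. Since $U$ is unitary, \eqref{Ueq} gives $\norm{U-1}_{L^2}\lesssim TM$ and $\norm{\nabla U}_{L^3}\lesssim M$. So multiplication by $U$ has norm $O(M)$ on $L^2$ and on $H^1$, and hence on $H^s$. Using \eqref{Ueq} again, we find $\norm{U(t_1)-1}_{H^{s+1}}\le C(M,T)$.

The solutions $U(t_1)\cdot A$ and $A'$ thus have the same data at time $t_1$, and their norms are bounded independently of $t_1$. Steps 1 and 2 extend $U$ by a time step of fixed length, and (i) follows after finitely many steps. In the temporal gauge, \eqref{Ueq} gives $\partial_tU=0$, which proves (ii).
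\end{proof}

\section{Bilinear and trilinear estimates}\label{S4}

\begin{lemma}\label{LBil}
Let $f$ and $f'$ have frequencies $\sim\nu$ and $\sim\nu'$. Assume that the spatial Fourier support of $f$ lies in a cube $Q$ of side $O(\mu)$, where $1\le\mu\lesssim\nu$. Then
\begin{align}
\norm f_{L^qL^\infty}&\lesssim\mu^{\frac12+3\ve}\norm f_X,\qquad
\norm f_{L^2L^\infty}\lesssim\mu^{\frac32}\nu^{-1}\norm f_Y,\label{Str}\\
\norm{ff'}_{L^2}&\lesssim\mu^{\frac12+3\ve}(\nu')^{-\frac12}\norm f_X\norm{f'}_X.\label{B1}
\end{align}
Assume in addition that $f'$ has Fourier support in a cube $Q'$ of side $O(\mu)$. Suppose that for some vector $e$ of length $\phi>0$,
$$
\abs{\omega_\pm(\xi)-\omega_{\pm'}(\xi')-e}\le\phi/2\qquad\text{for }\xi\in Q,\ \xi'\in Q'.
$$
Then
\begin{equation}\label{B2}
\norm{ff'}_{L^2}\lesssim\mu^{1+2\ve}(\phi\nu\nu')^{-\frac12}\norm f_{X_\pm}\norm{f'}_{X_{\pm'}}.
\end{equation}
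\end{lemma}

\begin{proof}
The second estimate in \eqref{Str} is Bernstein's inequality. The first is a form of the improved Strichartz estimate of Klainerman and Tataru \cite{KT}. By stationary phase, the kernel of $e^{\pm it\abs D}$, smoothly localized to frequencies of size $\nu$ in $Q$, is $O(\mu^3(1+\mu^2\abs t/\nu)^{-1})$. Since $q>2$, the $TT^*$ argument and Young's inequality bound the $L^qL^\infty$ norm of a free wave by $\mu^{\frac32}(\nu/\mu^2)^b$ times the $L^2$ norm of its data.

A piece $f_L$ of modulation $\sim L$ is a superposition of modulated free waves. Using this for $L\le\mu$, and Bernstein's inequality for $L>\mu$, we get
$$
\norm f_{L^qL^\infty}\lesssim\sum_{L\le\mu}\mu^{\frac12+2\ve}\nu^bL^{\frac12}\norm{f_L}_{L^2}+\sum_{L>\mu}\mu^{\frac32}L^{\ve}\norm{f_L}_{L^2}\lesssim\mu^{\frac12+3\ve}\norm f_X .
$$
Estimate \eqref{B1} follows from this and \eqref{Emb}, since $\frac1q+\ve=\frac12$.

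For \eqref{B2}, take pieces with modulations $L_1\le L_2$, in either order, and fix the output frequency $\xi_0$. On the convex set $Q\cap(\xi_0-Q')$, the function $\pm\abs\xi\pm'\abs{\xi_0-\xi}$ is monotone in the direction $e$, with slope at least $\phi/2$. The convolution is therefore taken over a set of measure
$$
\lesssim L_1\mu^2\min(\mu,L_2/\phi)\lesssim\phi^{-1}\mu^2L_1\min(\mu,L_2).
$$
Now use the Cauchy--Schwarz inequality and
$$
\sum_{L_1\le L_2}(L_1\min(\mu,L_2))^{\frac12}(L_1L_2)^{-b}\lesssim\mu^{2\ve}.\qedhere
$$
\end{proof}

The norms $X$ and $Y$ depend only on $\abs{\wt f}$, and they are square summable over disjoint cubes. When only these norms are used, we may therefore take Fourier transforms to be nonnegative and replace symbols by pointwise upper bounds.

For a weight $p\ge0$, let $\mathcal I_p$ be the integral of $p\,\abs{\wt f_1}\abs{\wt f_2}\abs{\wt f_3}$ over the set where one of the three Fourier variables is the sum of the other two.

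\begin{lemma}\label{LTri}
Let $f_1$ have frequency $\mu$, and let $f_2$ and $f_3$ have frequency $\sim\Lambda\gtrsim\mu$. Assume that each function has norm one in the indicated space.
\begin{enumerate}[(a)]
\item If $f_2\in Y$ and $f_1,f_3\in X$, then $\mathcal I_\Lambda\lesssim\mu^{3\ve}(\mu/\Lambda)^{\frac12}$.
\item If $f_1\in Y$ and $f_2,f_3\in X$, then $\mathcal I_\Lambda\lesssim\mu^{3\ve}(\Lambda/\mu)^{\frac12}$.
\item Let $f_1,f_2,f_3\in X$, and let $p_k=\Lambda(L_k/\mu)^b$, where $L_k$ is the modulation of $f_k$. Then $\mathcal I_{p_1}\lesssim\mu^{4\ve}(\Lambda/\mu)^{\frac12}$ and $\mathcal I_{p_2}+\mathcal I_{p_3}\lesssim\mu^{4\ve}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put $f_2$ in $L^2$ and apply \eqref{B1} to $f_1f_3$. For (b), put $f_1$ in $L^2$ and decompose $f_2$ and $f_3$ into cubes of side $\mu$. Each cube interacts with $O(1)$ others, so \eqref{B1} and the Cauchy--Schwarz inequality give the bound. Part (c) follows from (a) and (b), because multiplying $\wt f_k$ by $L_k^b$ produces a function whose $Y$ norm is comparable to the square root of its frequency.
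\end{proof}

\section{Proof of Lemma \ref{Key}}\label{S5}

Each term of the differences in Lemma \ref{Key} is multilinear in $u$, $u'$ and $u-u'$, and contains the last of these exactly once. All our estimates are multilinear, so we normalize and denote every factor by $u$. In Section \ref{S6} we insert \eqref{Wave} and \eqref{Ell} for one factor. If that factor is $u-u'$, the right-hand sides are replaced by their differences, and the same convention applies.

We extend $u$ by zero outside $I$. Thus we assume
\begin{equation}\label{Hyp}
\norm{u_\nu}_{L^\infty L^2}\le\nu^{-\frac12-\beta},\qquad
\norm{u_\nu}_{X\text{ or }Y}\le x_\nu:=\nu^{-\beta}\max(1,\delta\nu^\kappa)^{\frac12},
\end{equation}
according to the type of the component. We must prove the bound $\delta^\eta\lambda^{-\beta}$. For both types,
\begin{equation}\label{Hyp2}
\norm{u_\nu}_{L^qL^\infty}\lesssim\nu^{\frac12+3\ve}x_\nu,\qquad\norm{u_\nu}_{L^{1/\ve}L^2}\le\nu^{-\frac12}x_\nu .
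\end{equation}
For type $Y$, the first bound follows by interpolating the two bounds in \eqref{Hyp} and applying Bernstein's inequality. Put $\gamma=\beta-\frac3{16}>0$.

If $\lambda\le\delta^{-1/4}$, then \eqref{Fixed} and \eqref{Emb} give the sufficient bound
$$
\delta^{1-\ve}\lambda^{1-2\beta}+\delta^{\frac12}\lambda^{\frac12-2\beta}\lesssim\delta^{\frac14}\lambda^{-\beta}.
$$
So we assume $\lambda>\delta^{-1/4}$. Any bound of the form $\lambda^{-\beta-\gamma+C\ve}$ is then acceptable.

\subsection{A general bound for the quadratic terms}
By duality, we pair $\lambda P_\lambda N_\pm$ with a divergence-free $w$ satisfying $\norm w_{X_\pm}=1$. Likewise we pair $\lambda^2z_\lambda$, expressed by \eqref{Ell}, with a $w$ satisfying $\norm w_Y=1$.

Decompose the two inputs of a quadratic term into frequencies $\lambda_1$ and $\lambda_2$. Let $\lambda_{\min}$ and $\lambda_{\max}$ be the smallest and the largest of $\lambda,\lambda_1,\lambda_2$. We obtain a trilinear form $\mathcal T$, which is a finite sum of integrals of products. Each factor carries a Fourier multiplier, and the product of the three multiplier bounds is $O(\lambda_{\max})$.

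If one of the two factors with the highest frequencies is of type $Y$, then
\begin{equation}\label{T1}
\abs{\mathcal T}\lesssim\lambda_{\max}^{C\ve}(\lambda_{\min}/\lambda_{\max})^{\frac12}x_{\lambda_1}x_{\lambda_2}.
\end{equation}
To prove this, put that factor in $L^2$, choosing $w$ if it qualifies. If the factor of lowest frequency is $w$ and is of type $Y$, put it in $L^2L^\infty$ and the remaining input in $L^\infty L^2$. Otherwise put the factor of lowest frequency in $L^qL^\infty$ and the remaining one in $L^{1/\ve}L^2$. Then \eqref{T1} follows from \eqref{Emb}, \eqref{Str}, \eqref{Hyp} and \eqref{Hyp2}.

If only the factor of lowest frequency is of type $Y$, we use Lemma \ref{LTri}(b). If all three factors are of type $X$, the term comes from \eqref{Q}. We then use \eqref{Null}, the inequality $\min(1,y)^{\frac12}\le y^b$, and Lemma \ref{LTri}(c). So in every case
\begin{equation}\label{T2}
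\abs{\mathcal T}\lesssim\lambda_{\max}^{C\ve}(\lambda_{\max}/\lambda_{\min})^{\frac12}x_{\lambda_1}x_{\lambda_2}.
\end{equation}

\subsection{Two high frequencies}
Let $C_0$ be a large absolute constant, and suppose that $\lambda_1,\lambda_2>\lambda/C_0$. Then both are comparable to $\Lambda=\lambda_{\max}$. Put $\rho=\Lambda/\lambda$. Since $\delta\le\lambda^{-\kappa}$, we have $x_\Lambda\le\Lambda^{-\beta}\rho^{\kappa/2}$.

Besides \eqref{T2}, we can put both inputs in $L^\infty L^2$ and use $\norm w_{L^1(I;L^\infty)}\lesssim\delta^{\frac12}\lambda^{\frac12+3\ve}$. The two bounds give
\begin{equation}\label{HH}
\abs{\mathcal T}\lesssim\Lambda^{-2\beta+C\ve}\min\bigl(\rho^{\frac12+\kappa},\lambda^{\frac{1-\kappa}2}\bigr).
\end{equation}
Bound the minimum by the geometric mean with weight $3/(4+8\kappa)$ on its first entry. The exponent of $\rho$ is then $\frac38$, and that of $\lambda$ is
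$$
\frac{(1-\kappa)(1+8\kappa)}{8(1+2\kappa)}=\frac3{16}-\frac{(4\kappa-1)^2}{16(1+2\kappa)}\le\frac3{16}.
$$
The right-hand side of \eqref{HH} is thus at most $\lambda^{-\beta-\gamma+C\ve}\rho^{-2\gamma+C\ve}$. Its sum over $\Lambda$ is acceptable.

\subsection{The cubic term}
We claim that whenever $\delta\le\lambda^{-\kappa}$,
\begin{equation}\label{Cub}
\lambda^{-\frac12}\norm{P_\lambda[a_i,[a_i,a]]}_{L^{q/2}L^2}\lesssim\lambda^{-\beta-\gamma+C\ve}.
\end{equation}
By \eqref{Emb} this suffices for Lemma \ref{Key}.

Let $\Lambda\gtrsim\lambda$ be the largest input frequency, and let $\rho=\Lambda/\lambda$. By \eqref{Hyp2},
$$
\sum_{\nu\le\Lambda}\norm{u_\nu}_{L^qL^\infty}\lesssim\Lambda^{\frac12-\beta+3\ve}\rho^{\kappa/2}.
$$
Use this for two inputs, and put the input of frequency $\Lambda$ in $L^\infty L^2$. This gives the bound $\Lambda^{-3\beta+C\ve}\rho^{\frac12+\kappa}$.

If $\Lambda\gg\lambda$, two inputs have frequency $\sim\Lambda$. Put both in $L^\infty L^2$, and use Bernstein's inequality from $L^1$ to $L^2$ and H\"older's inequality in time. This gives the second bound
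$$
\lambda\,\delta^b\Lambda^{-\frac12-3\beta+3\ve}\rho^{\kappa/2}\lesssim\Lambda^{-3\beta+C\ve}\lambda^{\frac{1-\kappa}2}.
$$
So the contribution of $\Lambda$ is bounded by the right-hand side of \eqref{HH}, and \eqref{Cub} follows.

\subsection{A low and a high frequency}
It remains to consider one input of frequency $\mu\le\lambda/C_0$ and one of frequency $\sim\lambda$. For $\mu\le\max(K,\delta^{-1/4})$, put the low frequency input in $L^\infty$ and the other two factors in $L^2$. This gives $\delta^{\frac12}\mu^{1-\beta}\lambda^{-\beta}$, and the sum over these $\mu$ is $O(\delta^{\frac14}\lambda^{-\beta})$.

Now let $\mu>\max(K,\delta^{-1/4})$. Any term bounded by
\begin{equation}\label{Good}
\lambda^{C\ve}(\mu/\lambda)^{\frac12}\mu^{-\beta}\lambda^{-\beta}
\end{equation}
is acceptable, since the sum over $\mu$ is $O(\lambda^{-2\beta+C\ve})$. By \eqref{T1}, this covers all terms in which $w$ or the high frequency input is of type $Y$.

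So let $w\in X_\pm$, and let the high frequency input $v$ come from $a_{\pm'}$. Consider the terms of \eqref{Q} other than $2[f_i,\partial_iv_j]$ with $f$ of low frequency. By \eqref{Null} they gain a factor $\mu/\lambda$ over \eqref{T2}, so they obey \eqref{Good}.

Let $\xi$ and $\xi'$ be the frequencies of $w$ and $v$, and put $\omega=\omega_\pm(\xi)$. By \eqref{Wave}, and since $a_\mu$ is divergence-free, the remaining terms of $N_\pm$ are the brackets of $\wt v$ with
$$
-\frac12\Bigl(1+(\pm1)(\pm'1)\frac{\abs{\xi'}}{\abs\xi}\Bigr)\wt h_\mu-\omega\cdot\wt a_\mu .
$$
The coefficient of $\wt h_\mu$ is $-1+O(\mu/\lambda)$ if the signs agree, and $O(\mu/\lambda)$ otherwise. By Lemma \ref{LTri}(b), the $O(\mu/\lambda)$ parts obey \eqref{Good}.

Next consider $\omega\cdot\wt a_\mu$ when the signs differ. One of the three factors then has modulation $\gtrsim\lambda$. If this is $v$ or $w$, its $Y$ norm is at most $C\lambda^\ve$ times its $X$ norm, and Lemma \ref{LTri}(a) gives \eqref{Good}. If it is the low frequency factor, its $L^2$ norm is $O(\lambda^{-b}\mu^{-\frac12-\beta})$. In that case we decompose $v$ and $w$ into cubes of side $\mu$. Their velocities are almost opposite, so \eqref{B2} applies with $\phi\sim1$, and we again obtain \eqref{Good}.

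The one remaining term is treated in the next lemma. It contributes
$$
\sum_{\mu>\delta^{-1/4}}\mu^{-\gamma+C\ve}\lambda^{-\beta}\lesssim\delta^{\gamma/8}\lambda^{-\beta},
$$
which completes the proof of Lemma \ref{Key}.

\begin{lemma}\label{LMain}
Let $K<\mu\le\lambda/C_0$ and $\delta\le\mu^{-\kappa}$. Assume \eqref{Hyp}, and assume that \eqref{Wave} and \eqref{Ell} hold on $I$. Let $v$ and $w$ have frequency $\sim\lambda$, with $\norm v_{X_\pm}=\norm w_{X_\pm}=1$ for the same sign. Then, with $\omega=\omega_\pm(\xi)$,
\begin{equation}\label{MainEst}
\lambda\int\abs{(\wt h_\mu+\omega\cdot\wt a_\mu)(\sigma,\zeta)}\,\abs{\wt v(\tau-\sigma,\xi-\zeta)}\,\abs{\wt w(\tau,\xi)}\,d\sigma\,d\zeta\,d\tau\,d\xi\lesssim\mu^{-\gamma+C\ve}.
\end{equation}
\end{lemma}

\section{Proof of Lemma \ref{LMain}}\label{S6}

We may assume $\wt v,\wt w\ge0$. Note that $x_\nu\lesssim\nu^{-\beta}$ for $\nu\lesssim\mu$. Let $L$ be the larger of the modulations of $v$ and $w$, and put
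$$
\theta=\abs{\PP(\zeta)\omega}=\frac{\abs{\omega\wedge\zeta}}{\abs\zeta},\qquad\theta_0=\mu^{-\frac5{16}},
$$
where $\PP(\zeta)$ is the symbol of $\PP$. Since $a_\mu$ is divergence-free, $\abs{\omega\cdot\wt a_\mu}\le\theta\abs{\wt a_\mu}$. We have
$$
\abs{\xi-\zeta}=\abs\xi-\zeta\cdot\xi/\abs\xi+O(\mu^2\theta^2/\lambda),
$$
and therefore
\begin{equation}\label{Res}
\abs{\sigma+\omega\cdot\zeta}\lesssim L+\mu^2\theta^2/\lambda .
\end{equation}

For $0<\vartheta\le1$, and nonnegative $f_1,f_2,f_3$ on $\R^3$ supported at frequencies $\sim\mu,\lambda,\lambda$, we have
\begin{equation}\label{Ang}
\int_{\theta\le\vartheta}f_1(\zeta)f_2(\xi-\zeta)f_3(\xi)\,d\zeta\,d\xi\lesssim\mu^{\frac32}\vartheta\prod_k\norm{f_k}_{L^2}.
\end{equation}
To see this, apply the Cauchy--Schwarz inequality to $f_1f_3$ and $f_2$. For fixed $\xi'=\xi-\zeta$ we have $\abs{\xi'\wedge\zeta}=\abs{\xi\wedge\zeta}\lesssim\vartheta\lambda\mu$, so $\zeta$ ranges over a set of measure $O(\mu^3\vartheta^2)$. As $\theta$ does not depend on $\sigma$ or $\tau$, we may apply \eqref{Ang} at each fixed time.

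\subsection{Small angles}
In the region $\theta\le\theta_0$, estimate the term with $a_\mu$ by \eqref{B1}, with $w\in L^2$. Estimate the term with $h_\mu$ by \eqref{Ang}, with $h_\mu\in L^2L^2$ and $v,w\in L^4L^2$. Both contribute at most
$$
C\theta_0\mu^{\frac12+3\ve}\mu^{-\beta}=C\mu^{-\gamma+3\ve}.
$$
From now on $\theta>\theta_0$.

\subsection{Large modulations}
Let $c>0$ be a small constant. In the region $L\ge c\mu\theta^2$ we have $\theta\lesssim(L/\mu)^b$. By Lemma \ref{LTri}(c), the term with $a_\mu$ contributes $O(\mu^{-\beta+4\ve})$ there.

For $h_\mu$ we prove more. We claim that the left-hand side of \eqref{MainEst} is $O(\mu^{-\beta+2\ve})$ if its first factor is replaced by
\begin{equation}\label{hmod}
\min\bigl(1,L/(\mu\theta^2)\bigr)\abs{\wt h_\mu}.
\end{equation}
Restrict to $\theta\sim\vartheta$, and bound the minimum by a constant times $(L/(\mu\vartheta^2))^{b-\ve}$. Suppose, say, that $L$ is the modulation of $v$. By the embedding $H^\ve(\R)\subset L^q(\R)$, the function with transform $L^{b-\ve}\wt v$ has $L^qL^2$ norm $O(\lambda^{-\frac12})$. We put $w$ in $L^{1/\ve}L^2$ and $h_\mu$ in $L^2L^2$. Then \eqref{Ang} gives
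$$
\mu^{\frac32}\vartheta\,(\mu\vartheta^2)^{\ve-b}\mu^{-1-\beta}=(\mu\vartheta^2)^{2\ve}\mu^{-\beta}.
$$
Summing over dyadic $\vartheta\le1$ proves the claim.

\subsection{Small modulations: use of the equations}
It remains to consider the region where $\theta>\theta_0$ and $L<c\mu\theta^2$. Here we may restrict $v$ and $w$ to modulations at most $\mu$. By the Cauchy--Schwarz inequality in $\tau$,
\begin{equation}\label{Linf}
\norm{\wt v}_{L^2_\xi L^1_\tau}+\norm{\wt w}_{L^2_\xi L^1_\tau}\lesssim\mu^\ve\lambda^{-\frac12},
\end{equation}
and the same bound holds for $v$ and $w$ in $L^\infty L^2$.

If $c$ is small and $C_0$ is large, \eqref{Res} gives $\abs\sigma\lesssim\mu$ and
$$
\mathcal D:=\abs\zeta^2-\sigma^2=\abs\zeta^2\theta^2-(\sigma+\omega\cdot\zeta)(\sigma-\omega\cdot\zeta)\sim\mu^2\theta^2 .
$$
It also gives
$$
\Bigl\vert1-\frac{\abs\zeta^2\theta^2}{\mathcal D}\Bigr\vert\lesssim\frac L{\mu\theta^2}+\frac\mu\lambda .
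$$
So we may replace $\wt h_\mu$ by $\abs\zeta^2\theta^2\mathcal D^{-1}\wt h_\mu$ in \eqref{MainEst}. The two errors are $O(\mu^{-\beta+C\ve})$, by the bound for \eqref{hmod} and by Lemma \ref{LTri}(b).

Recall that $u$ is extended by zero outside $I=[t_0,t_1]$. So \eqref{Wave} holds on $\R^{1+3}$ with the additional source $a_\pm(t_0)\delta_{t_0}-a_\pm(t_1)\delta_{t_1}$, where $\delta_{t_k}$ is a Dirac mass in time. Take Fourier transforms, multiply by $i(\sigma\pm\abs\zeta)$, and add the two equations. For $\mu/2<\abs\zeta\le\mu$ we obtain
$$
\mathcal D\,\wt a=\PP(\zeta)\bigl(\wt\N-i\sigma\wt{[h,a]}+\mathcal R\bigr),
$$
where $\mathcal R$ comes from the Dirac masses. In our region, $\abs{\mathcal R}$ is bounded by a function of $\zeta$ alone whose $L^2$ norm is $O(\mu^{\frac12-\beta})$. By \eqref{Ell},
$$
\abs\zeta^2\wt h=-\wt{[a_i,E_i]}-i\zeta_i\wt{[h,a_i]}.
$$
Since $\theta^2=\PP(\zeta)\omega\cdot\omega$, the two identities combine to give
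\begin{equation}\label{Id}
\omega\cdot\wt a+\frac{\abs\zeta^2\theta^2}{\mathcal D}\wt h=\frac{\PP(\zeta)\omega}{\mathcal D}\cdot S,
\qquad\Bigl\vert\frac{\PP(\zeta)\omega}{\mathcal D}\Bigr\vert\lesssim\frac1{\mu^2\theta},
\end{equation}
where
$$
S=\wt\N-\omega\wt{[a_i,E_i]}-i\sigma\wt{[h,a]}-i\omega\zeta_i\wt{[h,a_i]}+\mathcal R .
$$
The combination \eqref{Cur} has appeared in $S$. We now estimate the contribution of each part of $S$.

Suppose that a part of $S$ is bounded by a function $\Gamma(\zeta)$ that does not depend on $\sigma$ or $\omega$. Integrate in $\tau$ and $\tau-\sigma$ using \eqref{Linf}, and apply \eqref{Ang} on each of the $O(\log\mu)$ dyadic ranges of $\theta$. The contribution of this part is then
\begin{equation}\label{Gam}
\lesssim\mu^{-\frac12+3\ve}\norm\Gamma_{L^2(\mu/2<\abs\zeta\le\mu)}.
\end{equation}
This gives $O(\mu^{-\beta+C\ve})$ for $\mathcal R$. It gives the same for the cubic term, by \eqref{Cub} at frequency $\mu$, since there we can take $\norm\Gamma_{L^2}$ to be at most the $L^1L^2$ norm.

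\subsection{The quadratic terms of $S$}
Let $f_1$ and $f_2$ be the dyadic pieces of the two inputs of a quadratic term, with frequencies $\nu_1$ and $\nu_2$. We take their Fourier transforms to be nonnegative. If the symbol is bounded by $p$, then by \eqref{Id} the contribution is at most a constant times
\begin{equation}\label{Four}
\frac{\lambda p}{\mu^2\theta_0}\int f_1f_2\,v\,\overline w\,dt\,dx\le\frac{\lambda p}{\mu^2\theta_0}\norm{f_1v}_{L^2}\norm{f_2w}_{L^2}.
\end{equation}

First let $\nu_1,\nu_2\lesssim\mu$, so that $p\lesssim\mu$. For either type of input, \eqref{Str}, \eqref{B1} and \eqref{Linf} give
$$
\norm{f_1v}_{L^2}\lesssim\mu^{3\ve}\nu_1^{\frac12-\beta}\lambda^{-\frac12},
$$
and likewise for $f_2w$. The sum over $\nu_1$ and $\nu_2$ is $O(\mu^{\frac5{16}-2\beta+C\ve})$, which is acceptable.

Now let $\nu_1\sim\nu_2\sim\Lambda\gg\mu$. We claim that the contribution is
\begin{equation}\label{Claim}
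\lesssim\Lambda^{C\ve}\theta_0^{-1}x_\Lambda^2 .
\end{equation}
Decompose all four functions into cubes of side $\mu$. Since $\abs\zeta\le\mu$, the cube of $f_1$ determines that of $f_2$ up to $O(1)$ choices, and the same is true of $v$ and $w$. We apply \eqref{Four} to each quadruple of cubes and sum by the Cauchy--Schwarz inequality. It therefore suffices to show, for pieces of norm one, that
\begin{equation}\label{Goal}
p\,\norm{f_1v}_{L^2}\norm{f_2w}_{L^2}\lesssim\Lambda^{C\ve}\mu^2/\lambda .
\end{equation}
By \eqref{Str}, \eqref{B1} and \eqref{Linf}, each of the two $L^2$ norms is bounded by $C\mu^{3\ve}$ times
\begin{equation}\label{Pairs}
\mu^{\frac12}\max(\Lambda,\lambda)^{-\frac12}\quad\text{if $f_k$ is of type $X$},\qquad
\mu^{\frac32}\Lambda^{-1}\lambda^{-\frac12}\quad\text{if it is of type $Y$}.
\end{equation}
We always have $p\lesssim\Lambda$. So \eqref{Goal} holds if one of the inputs is of type $Y$, and it also holds if $p\lesssim\mu$. The latter is the case for the first two terms of \eqref{N} with divergence-free inputs.

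What is left is \eqref{Cur}, with $f_1\in X_{\pm_1}$ and $f_2\in X_{\pm_2}$. Suppose that the two signs agree. Since $\abs\sigma\lesssim\mu$, one input then has modulation $\gtrsim\Lambda$. Its $Y$ norm is $O(\Lambda^\ve)$, and \eqref{Goal} follows as before.

Suppose that the signs differ. As $\xi_1=-\xi_2+O(\mu)$, the velocities of $f_1$ and $f_2$ agree up to $O(\mu/\Lambda)$ throughout their cubes. Those of $v$ and $w$ agree up to $O(\mu/\lambda)$. Put
$$
\phi_0=\mu/\min(\Lambda,\lambda),
$$
and let $\phi$ be the distance between the velocities of $f_2$ and $w$ at the centers of their cubes. By the cancellation \eqref{Null2},
$$
p\lesssim\Lambda(\phi+\phi_0).
$$
If $\phi\lesssim\phi_0$, then \eqref{Pairs} bounds the left-hand side of \eqref{Goal} by a constant times
$$
\mu^{6\ve}\,\frac{\Lambda\mu}{\min(\Lambda,\lambda)}\cdot\frac\mu{\max(\Lambda,\lambda)}=\mu^{6\ve}\,\frac{\mu^2}\lambda .
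$$
If $\phi\gg\phi_0$, then \eqref{B2} applies to both $f_1v$ and $f_2w$, and it gives
$$
\Lambda\phi\cdot\frac{\mu^{2+4\ve}}{\phi\Lambda\lambda}=\mu^{4\ve}\,\frac{\mu^2}\lambda .
$$
This proves \eqref{Goal}, and hence \eqref{Claim}.

For very large $\Lambda$ we need a second bound. By \eqref{Hyp} and the Cauchy--Schwarz inequality in $x$, the part of $S$ with input frequencies $\sim\Lambda$ is $O(\delta\Lambda^{-2\beta})$ pointwise. By \eqref{Gam} it contributes $O(\mu^{1+3\ve}\delta\Lambda^{-2\beta})$.

Put $\rho=\Lambda/\mu$ and recall that $\delta\le\mu^{-\kappa}$. The two bounds show that the contribution of $\Lambda$ is
$$
\lesssim\Lambda^{-2\beta+C\ve}\min\bigl(\mu^{\frac5{16}}\rho^\kappa,\mu^{1-\kappa}\bigr).
$$
The minimum is at most $\Lambda^{\frac38}$. This is clear if $\kappa\le\frac38$. If $\kappa>\frac38$, take the geometric mean with weight $3/(8\kappa)$ on the first entry. The exponent of $\rho$ is then $\frac38$, and that of $\mu$ is
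$$
\frac{11}8-\kappa-\frac{33}{128\kappa}\le\frac{11}8-2\sqrt{\frac{33}{128}}<\frac38 .
$$
The sum over $\Lambda\gg\mu$ is therefore $O(\mu^{-2\gamma+C\ve})$. This proves Lemma \ref{LMain}, and with it Theorem \ref{Main}. \qed

\end{document}
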